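# Recovering a generalized fractional diffusion equation with unknown history, without a gap in the source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janno proved that the kernel, the operator and the history of the equation $\frac{d}{dt}[u-A(M*u)]=f$ are determined by the values of $u$ and $f$ on a final time interval. His source must first vanish and then excite a total family of vectors. We remove the vanishing assumption. For operators with compact resolvent, a single spatial profile determines the kernel, and it determines the operator for every history if and only if it is cyclic. The history is recoverable exactly when the kernel satisfies a Müntz condition. For distributed-order kernels no probing source is needed at all, unless the orders form a finite set of rationals; this exception is genuine.

## 1. Introduction

### 1.1 The problem

Let $X\ne\{0\}$ be a complex Banach space and let $A$ generate an analytic $C_0$-semigroup on $X$. Let $M\neq0$ be a locally integrable, completely monotone kernel:
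$$M(t)=\int_{[0,\infty)}e^{-rt}\,dq(r),\qquad q\ge0,\qquad \int\frac{dq(r)}{1+r}<\infty .$$
For $f\in L^1(0,T;X)$, a solution of $\frac d{dt}[u-A(M*u)]=f$ is a function $u\in C([0,T];X)$ with $M*u\in C([0,T];D(A))$ and
$$u-A(M*u)=u(0)+1*f .$$

**Standing assumptions.** We are given two such systems $(M_j,A_j,f_j,u_j)$, $j=1,2$, with $A_1$ injective. They have the same data on $J=(t_0,T)$, where $0<t_0<T$:
$$u_1=u_2\quad\text{and}\quad f_1=f_2=:f\qquad\text{on }J .$$
We ask when the following conclusions hold.

- **(U)** For some $c>0$, $M_2=cM_1$ and $A_1=cA_2$, with equal domains.
- **(H)** $u_1=u_2$ and $f_1=f_2$ on $(0,T)$.

Excluding $M=0$ costs nothing, since that equation is also given by $M=1$, $A=0$.

### 1.2 Known results

The best result I know is Janno's [1, Theorem 1]. It gives (U) and (H) under three assumptions.

- **(J1)** There is a gap: $f=0$ on some interval $(t_0,t_1)$.
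- **(J2)** One of the following holds.
  - $f=\sum_{i\ge1}\psi_i(t)x_i$, where $t_1<t_2<\dots<T$ and $t_i\in\operatorname{ess\,supp}\psi_i\subset[t_i,t_{i+1})$. The $x_i$ span a dense subspace, and $D(A_1)\cap D(A_2)$ is a core for both operators.
  - $A_1,A_2$ are self-adjoint, their spectra consist of eigenvalues, they have a common orthonormal eigenbasis, and no Fourier coefficient of $f$ vanishes identically.
- **(J3)** The Laplace transform $\hat M_1$ has no meromorphic extension to $\mathbb C$.

The gap is called essential to the proof in [1], and it is still the condition quoted in [2]. Condition (J3) comes from Kinash and Janno [3], who recover the history when $M$ and $A$ are known.

Related results use smaller observations but recover less. When the equation is known and has irrational order, boundary data determine past sources [2, 4]. Orders of derivatives can be recovered in an unknown medium [5, 6], but those results do not allow an arbitrary unknown past source and do not recover the operator.

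### 1.3 New results

"Analytic" means equal almost everywhere to a real-analytic function.

**Definition.** A scalar function $\psi\in L^1_{\rm loc}(I)$ on an open interval $I$ is a *probe* if it is analytic near some, but not all, points of $I$. A vector $x\ne0$ is *excited* by $f$ if $f=\psi x+h$ on some open interval $I\subset J$, where $\psi$ is a probe and $h:I\to X$ is analytic.

For example, $f(t)=(1+|t-t_1|)x$ with $t_1\in J$ excites $x$ and never vanishes.

For $\mathcal G\subset X$, let $Z(\mathcal G)$ be the smallest closed subspace that contains $\mathcal G$ and is invariant under $(\lambda-A_1)^{-1}$ for all large real $\lambda$. We call $\mathcal G$ *cyclic* if $Z(\mathcal G)=X$. We say that $A_1=cA_2$ *on* $Z$ if the resolvents of $A_1$ and $cA_2$ agree on $Z$ for large real $\lambda$.

**Theorem 1 (no gap).** *Let $\mathcal G$ be the set of vectors excited by $f$.*

*(a) If $\mathcal G$ spans a dense subspace, then (U) holds.*

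*(b) Suppose $\mathcal G\neq\emptyset$ and that one of the following holds:*

- *(i) $\sigma(A_1)$ is countable and $0\notin\sigma(A_1)$, as is the case when $A_1$ has compact resolvent;*
- *(ii) $X$ is a Hilbert space and $A_1,A_2$ are self-adjoint.*

*Then $M_2=cM_1$ for some $c>0$, and $A_1=cA_2$ on $Z(\mathcal G)$. In particular, (U) holds if $\mathcal G$ is cyclic.*

*(c) If $A_1,A_2$ are self-adjoint with a common orthonormal eigenbasis, and every Fourier coefficient of $f$ is a probe on $J$, then (U) holds.*

*(d) (U) implies (H) if the measure $q_1$ of $M_1$ satisfies*
$$\sum_{r\in\operatorname{supp}q_1}\frac1{1+r}=\infty .\tag{M}$$

This contains Janno's theorem. Assume (J1). In the first case of (J2), $f$ vanishes just to the left of each $t_i$, so every nonzero $x_i$ is excited and (a) applies. In the second case (c) applies. If (M) fails, then $\operatorname{supp}q_1$ is locally finite and $\hat M_1$ is meromorphic, so (J3) implies (M). The converse is false, as $M_1(t)=\sum_{n\ge1}e^{-nt}/n$ shows.

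Part (b) replaces infinitely many pulses by a single cyclic profile, when one exists. It needs no common eigenbasis, and case (i) assumes nothing further about $A_2$.

**Theorem 2 (no probing source).** *Let*
$$M_1(t)=\int_{(0,1]}\frac{t^{\alpha-1}}{\Gamma(\alpha)}\,d\nu(\alpha),$$
*where the finite positive measure $\nu$ is not concentrated on a finite set of rationals. Let $M_2\notin L^1(0,\infty)$, and let $A_1,A_2$ be injective with compact resolvents. Suppose that:*

- *on some interval $(a,b)\subset J$, $f$ is a finite sum $\sum t^{n_i}e^{\mu_it}x_i$ with integers $n_i\ge0$, for example $f=0$;*
- *$\Pi_ku_1\not\equiv0$ on $(0,b)$ for the Riesz projections $\Pi_1,\Pi_2,\Pi_3$ of three distinct eigenvalues of $A_1$.*

*Then (H) holds, $M_2=cM_1$ for some $c>0$, and $A_1=cA_2$ on $Z(u_1([0,b]))$. In particular, (U) holds if $u_1(0)$ is cyclic.*

If the gap is kept, the negative self-adjoint case can be settled for every source. Here $S_1$ is the solution operator defined in (2.1) below.

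**Theorem 3 (arbitrary source).** *Let $A_1,A_2$ be negative self-adjoint operators with bounded inverses on a Hilbert space. Assume (J1) and $f\not\equiv0$ on $J$. Then $M_2=cM_1$ for some $c>0$. If the vectors*
$$\int_{t_0}^t\big(S_1(t-\tau)-I\big)f(\tau)\,d\tau,\qquad t\in J,$$
*span a dense subspace, then (U) holds. Otherwise (U) fails for zero history and a suitable $A_2$ of the same class.*

Section 7 shows that cyclicity, condition (M) and the condition on $\nu$ are necessary. It also shows that neither half of the definition of a probe can be dropped.

There are two main tools. Proposition 6 shows that analyticity propagates through convolution with a kernel that is holomorphic in a sector. It is a relative of the Fabry–Pólya gap theorem and of Kawai's propagation theorem [7], and its proof uses Pólya's Borel transform method. Lemma 8 shows that the two kernels must be related by a Möbius transformation.

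Treating the history as an analytic remainder is Janno's idea [1]. The use of irrational orders to create an independent variable comes from [2, 4]. Cyclicity is the classical identifiability criterion for linear ODEs [8], and Müntz's theorem was applied to memory kernels in [9].

## 2. Preliminaries

Write $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$ and
$$\phi_j=1/\hat M_j,\qquad R_j(\lambda)=(\lambda-A_j)^{-1},\qquad P_j(\lambda)=\lambda R_j(\lambda).$$
Since $\hat M_j(s)=\int(s+r)^{-1}dq_j(r)$, the function $\phi_j$ is holomorphic on $\Sigma_\pi$. On $(0,\infty)$ it is positive, has positive derivative and tends to $\infty$. Also $\phi_j(0+)=0$ if $M_j\notin L^1(0,\infty)$. Finally, $P_j(\lambda)\to I$ strongly as $\lambda\to+\infty$.

We use the following facts about the direct problem; see [10, Proposition 1.2 and Theorem 2.1] and [1, Lemma 4 and its proof]. There is a strongly continuous family $S_j(t)\in\mathcal B(X)$, $t\geq0$, such that the unique solution is
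$$u_j=S_ju_j(0)+S_j*f_j,\qquad\text{and}\qquad s\hat S_j(s)=P_j(\phi_j(s))\ \text{ for large }s.\tag{2.1}$$
Moreover $S_j$ is a *sector kernel*. By this we mean a function $k$, holomorphic on some $\Sigma_\theta$, with $\|k(z)\|\le Ce^{\omega|z|}$ there.

Let $k$ be a sector kernel and let $g$ be integrable. Suppose $g$ is holomorphic on a disc $D$ centred on the real axis, and let $d\in D$ be real with $d>a$. Then $\int_a^tk(t-\tau)g(\tau)\,d\tau$ extends holomorphically to $D\cap(d+\Sigma_\theta)$ by the formula
$$\int_a^dk(z-\tau)g(\tau)\,d\tau+\int_{[d,z]}k(z-\zeta)g(\zeta)\,d\zeta .\tag{2.2}$$
To see this, substitute $\zeta=d+\sigma(z-d)$ in the second integral. Thus *convolution with a sector kernel preserves analyticity at a point.*

**Lemma 4.** *If $R_1(\lambda)x=(\lambda-cA_2)^{-1}x$ for all $x\in\mathcal G$ and all large $\lambda$, then $A_1=cA_2$ on $Z(\mathcal G)$.*

*Proof.* We may take $c=1$. Fix a half-line $(\lambda_0,\infty)$ contained in both resolvent sets. The vectors $x$ with $R_1(\lambda)x=R_2(\lambda)x$ on this half-line form a closed subspace, which contains $\mathcal G$ by analyticity. For such $x$ and $\lambda\ne\mu$, the resolvent identity gives
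$$R_1(\lambda)R_1(\mu)x=R_2(\lambda)R_2(\mu)x=R_2(\lambda)R_1(\mu)x .$$
This extends to $\lambda=\mu$ by continuity, so the subspace is invariant under $R_1(\mu)$. ∎

## 3. Eliminating the history

**Lemma 5.** *Let $\pi/2<\beta<\pi$, and let $K\not\equiv0$ be bounded and holomorphic on $\omega+\Sigma_\beta$. Let $|\vartheta|<\beta$, and let $G$ be holomorphic on*
$$W=\{|s|>r_0,\ |\arg s-\vartheta|<\varepsilon\}\subset\omega+\Sigma_\beta .$$
*If $KG$ is bounded on $W$, then $|G(re^{i\vartheta})|\le e^{o(r)}$ as $r\to\infty$.*

*Proof.* We may assume $|K|\le1$ and $|KG|\le1$. Put $\rho=\pi/(2\beta)<1$. The map $\kappa(z)=\omega+\big(\frac{1+z}{1-z}\big)^{1/\rho}$ sends the unit disc conformally onto $\omega+\Sigma_\beta$.

The function $v=-\log|K\circ\kappa|\ge0$ is superharmonic, so its circular means are finite and nonincreasing in the radius. Hence its integral over the annulus $1-2h<|z|<1$ is $O(h)$.

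The point $z_r=\kappa^{-1}(re^{i\vartheta})$ tends to $1$ nontangentially, and $h:=1-|z_r|\asymp r^{-\rho}$. On the disc $|z-z_r|\le\eta h$ we have $1-z=(1-z_r)(1+O(\eta))$. So for a fixed small $\eta$ and all large $r$, $\kappa$ maps this disc into $W$. There $\log|G\circ\kappa|\le v$, and the sub-mean value inequality gives
$$\log|G(re^{i\vartheta})|\le\frac{O(h)}{\pi\eta^2h^2}=O(r^\rho).\qquad∎$$

**Proposition 6.** *Let $k\not\equiv0$ be a scalar sector kernel and let $\psi\in L^1(a_0,b_0)$. Suppose that $\int_{a_0}^tk(t-\tau)\psi(\tau)\,d\tau$ is analytic on $(a_0,b_0)$. If $\psi$ is analytic near one point of $(a_0,b_0)$, then it is analytic on the whole interval.*

*Proof.* Translate so that $\psi$ is analytic near $0$. Fix $a_0<a<0<b<b_0$. It suffices to prove analyticity on $(a,b)$. Choose $0<\theta<\pi/4$ and $\omega\ge 0$ such that $k$ is holomorphic on $\Sigma_{2\theta}$, with $|k(z)|\le Ce^{\omega|z|}$.

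*Step 1: a detour below the real axis.* Put $Y(t)=\int_a^tk(t-\tau)\psi(\tau)\,d\tau$. The function $\int_{a_0}^ak(z-\tau)\psi(\tau)\,d\tau$ is holomorphic on $a+\Sigma_{2\theta}$ and bounded on its bounded subsets. So for small $\delta\in(0,b)$, $Y$ extends to a bounded holomorphic function on the convex set
$$V=\{z\in a+\Sigma_{2\theta}:\operatorname{dist}(z,[a,b])<2\delta\}.$$
Take $\delta$ so small that the disc $|z|<2\delta$ lies in $V$ and $\psi$ is holomorphic on it.

Let $p=-i\delta\tan\theta$, and consider the polygonal paths
$$\gamma_-:\ a\to-\delta\to p,\qquad\gamma_+:\ p\to\delta\to b .$$
If $\zeta$ precedes $z$ on $\gamma=\gamma_-\cup\gamma_+$, then $|\arg(z-\zeta)|\le\theta$. By (2.2) with $d=-\delta$ and Cauchy's theorem, for $z\in\gamma$ the value $Y(z)$ is the integral of $k(z-\zeta)\psi(\zeta)$ over the part of $\gamma$ preceding $z$.

For $z\in\gamma_\pm$, let $Y_\pm(z)$ be the same integral over the part of $\gamma_\pm$ preceding $z$. Then
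$$Y_-=Y,\qquad Y_+(z)=Y(z)-\int_{\gamma_-}k(z-\zeta)\psi(\zeta)\,d\zeta .$$
These functions are bounded and holomorphic on the convex sets $V$ and $V\cap(p+\Sigma_{2\theta})$ respectively. Those sets contain $\gamma_-$ and $\gamma_+$, apart from their initial points. Hence in $\int_{\gamma_\pm}e^{-sz}Y_\pm(z)\,dz$ we may replace $\gamma_-$ by the segment $[a,p]$ and $\gamma_+$ by the segment $[p,b]$.

*Step 2: Laplace transforms.* Let $K=\hat k\not\equiv0$. Rotating the ray of integration to $\arg z=\pm\theta$ extends $K$ to a bounded holomorphic function on $\omega'+\Sigma_{\pi/2+\theta}$, where $\omega'=(\omega+1)/\cos\theta$. Define the entire functions
$$\Psi_\pm(s)=\int_{\gamma_\pm}e^{-s\zeta}\psi(\zeta)\,d\zeta .$$

Let $\operatorname{Re}(se^{-i\theta})>\omega+1$. Prolong $\gamma_\pm$ from its endpoint by a ray $\Lambda_\pm$ of direction $e^{-i\theta}$. For $\zeta\in\gamma_\pm$, Cauchy's theorem shows that the integral of $e^{-sz}k(z-\zeta)$ over the part of the prolonged path after $\zeta$ equals $e^{-s\zeta}K(s)$. By Fubini's theorem,
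$$K(s)\Psi_\pm(s)=\int_{\gamma_\pm}e^{-sz}Y_\pm(z)\,dz+\int_{\Lambda_\pm}e^{-sz}\int_{\gamma_\pm}k(z-\zeta)\psi(\zeta)\,d\zeta\,dz .$$
The last term is at most a constant times the value of $|e^{-sz}|$ at the vertex of $\Lambda_\pm$. With Step 1, this gives
$$|K\Psi_-|\le C(|e^{-sa}|+|e^{-sp}|),\qquad|K\Psi_+|\le C(|e^{-sp}|+|e^{-sb}|).$$

Now $|e^{-sp}|=e^{-|p|\operatorname{Im}s}$. So for small $\varepsilon>0$, both $Ke^{sa}\Psi_-$ and $Ke^{sb}\Psi_+$ are bounded for $|\arg s-\pi/2|<2\varepsilon$ and $|s|$ large. Put $\vartheta_\pm=\pi/2\mp\varepsilon$. Lemma 5 gives
$$|e^{sb}\Psi_+(s)|\le e^{o(|s|)}\ \text{ on }\arg s=\vartheta_+,\qquad|e^{sa}\Psi_-(s)|\le e^{o(|s|)}\ \text{ on }\arg s=\vartheta_- .$$

*Step 3: continuing the Cauchy transform.* It follows that the functions
$$B_\pm(z)=\int_0^{\infty e^{i\vartheta_\pm}}e^{sz}\Psi_\pm(s)\,ds$$
are holomorphic on the half-planes $\operatorname{Re}((z-b)e^{i\vartheta_+})<0$ and $\operatorname{Re}((z-a)e^{i\vartheta_-})<0$ respectively. Both half-planes contain $(a,b)$, and both contain $iy$ for large $y>0$.

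Near such a point $iy$, Fubini's theorem gives $B_\pm(z)=\int_{\gamma_\pm}\psi(\zeta)(\zeta-z)^{-1}d\zeta$. By Cauchy's theorem,
$$B_+(z)+B_-(z)=\mathcal C(z):=\int_a^b\frac{\psi(\tau)}{\tau-z}\,d\tau .$$
This identity persists on the convex intersection of the two half-planes with $\{\operatorname{Im}z>0\}$. Thus $\mathcal C$ continues holomorphically across $(a,b)$ from above.

The same argument applied to $\bar\psi$ and $\overline{k(\bar z)}$ gives the continuation from below. Since $2\pi i\,\psi(t)=\mathcal C(t+i0)-\mathcal C(t-i0)$ almost everywhere, $\psi$ is analytic on $(a,b)$. ∎

**Corollary 7.** *If $x$ is excited by $f$, then $S_1(t)x=S_2(t)x$ for all $t\ge0$. Hence*
$$P_1(\phi_1(s))x=P_2(\phi_2(s))x\quad\text{for large }s.\tag{3.1}$$

*Proof.* Let $f=\psi x+h$ on $I=(a_0,b_0)$. Shrink $I$ slightly, so that $\psi$ and $h$ are integrable and $\psi$ is still a probe. For $t\in I$,
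$$u_j(t)=\Big[S_j(t)u_j(0)+\int_0^{a_0}S_j(t-\tau)f_j(\tau)\,d\tau+\int_{a_0}^tS_j(t-\tau)h(\tau)\,d\tau\Big]+\int_{a_0}^t\psi(\tau)S_j(t-\tau)x\,d\tau .$$
The bracket is analytic on $I$ by (2.2).

For $\ell\in X^*$ put $k=\ell(S_1x-S_2x)$. Since $u_1=u_2$ on $I$, the function $\int_{a_0}^tk(t-\tau)\psi(\tau)\,d\tau$ is analytic on $I$. As $\psi$ is a probe, Proposition 6 forces $k\equiv0$. ∎

## 4. Proof of Theorem 1

Fix $\mu\in\rho(A_2)$ and put $Q=R_2(\mu)$. Then $Q$ is injective and $A_2Q$ is bounded.

**Lemma 8.** *Let $\sigma(A_1)$ be countable, let $x\ne0$, and let $e,e'\in X$. For $\lambda\in\rho(A_1)$ put*
$$y(\lambda)=P_1(\lambda)x,\qquad v(\lambda)=A_2Q(y(\lambda)-e),\qquad w(\lambda)=Q(y(\lambda)-e').$$
*Suppose $v=\Phi w$ near some $\lambda_0\in\rho(A_1)$, where $\Phi$ is a scalar holomorphic function with $\Phi(\lambda_0)\in\rho(A_2)$. Then $\Phi$ is a Möbius transformation, and $v=\Phi w$ on $\rho(A_1)$ away from the pole of $\Phi$. Moreover,*
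$$y(\lambda)-e=P_2(\Phi(\lambda))(e'-e)\qquad\text{whenever }\Phi(\lambda)\in\rho(A_2).\tag{4.1}$$

*Proof.* We have $A_1y(\lambda)=\lambda(y(\lambda)-x)$. If $y(\lambda)=y(\lambda')$ with $\lambda\ne\lambda'$, then $y(\lambda)=x$ and so $A_1x=0$. This is impossible. Hence $y$ is injective, and $w\not\equiv0$.

The set $\rho(A_1)$ is connected, because its complement is closed and countable. Choose $\ell\in X^*$ with $\ell w\not\equiv0$. Then $\ell v/\ell w$ extends $\Phi$ meromorphically to $\rho(A_1)$, and the identity $v=\Phi w$ persists.

If $\Phi(\lambda)=z\in\rho(A_2)$, this identity reads $(z-A_2)Q(y(\lambda)-e)=zQ(e'-e)$, which gives (4.1). Since $y$ is injective, $\Phi$ takes each value in $\rho(A_2)$ at most once.

Thus $\Phi$ is injective on a small disc $D$ about $\lambda_0$, and outside $D$ it omits the open set $\Phi(D)$. Therefore
$$\frac1{\Phi(\lambda)-\Phi(\lambda_0)}-\frac1{\Phi'(\lambda_0)(\lambda-\lambda_0)}$$
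is bounded and holomorphic on $\rho(A_1)$. Closed countable sets are removable for bounded holomorphic functions, so this function is constant by Liouville's theorem. Hence $\Phi$ is a Möbius transformation. ∎

**Proof of (a).** By (3.1) and density, $(I-\hat M_1(s)A_1)^{-1}=(I-\hat M_2(s)A_2)^{-1}$ for large $s$. Comparing ranges gives $D(A_1)=D(A_2)$. Inverting gives $\hat M_1(s)A_1=\hat M_2(s)A_2$. Since $A_1\ne0$, the ratio $\hat M_2/\hat M_1$ is a positive constant $c$, and (U) follows.

**Proof of (b).** It suffices to show that $\phi_1/\phi_2$ is a constant $c$. Then $M_2=cM_1$, and (3.1) with Lemma 4 gives the rest. Fix $x\in\mathcal G$, and let $\xi(s)$ be the common value in (3.1). Then
$$A_j\xi(s)=\phi_j(s)(\xi(s)-x),\qquad j=1,2.\tag{4.2}$$

*Case (i).* Invert $\phi_1$ near a large real point and put $\Phi=\phi_2\circ\phi_1^{-1}$. By (4.2), Lemma 8 applies with $e=0$ and $e'=x$. So $\Phi$ is a Möbius transformation, and $\phi_2=\Phi\circ\phi_1$ on $(0,\infty)$.

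Letting $s\to\infty$ gives $\Phi(\infty)=\infty$. At $\lambda=0\in\rho(A_1)$ we have $y(0)=0$, so $v=\Phi w$ reads $0=-\Phi(0)Qx$. Thus $\Phi(0)=0$, and $\Phi$ is linear.

*Case (ii).* Put $r=\phi_1/\phi_2$. By (4.2), $A_1\xi(s)=r(s)A_2\xi(s)$. For large real $s,s'$, the symmetry of both operators gives
$$r(s')\langle A_1\xi(s),\xi(s')\rangle=r(s)r(s')\langle A_2\xi(s),\xi(s')\rangle=r(s)\langle A_1\xi(s),\xi(s')\rangle .$$
Suppose the analytic function $r$ is not constant, and fix $s$. Then $r(s')\ne r(s)$ for a dense set of $s'$. Hence $\langle\xi(s)-x,\xi(s')\rangle=0$ for all large $s'$. Take $s'=s$, then let $s'\to\infty$, and subtract. This gives $\xi(s)=x$, so $A_1x=0$, a contradiction.

**Proof of (c).** Let $A_je_k=\lambda_{jk}e_k$. The functions $\langle u_j,e_k\rangle$ solve scalar equations with operators $\lambda_{jk}$ and the same data on $J$, and $\lambda_{1k}\neq0$. Part (a) with $X=\mathbb C$ gives $M_2=c_kM_1$ and $\lambda_{1k}=c_k\lambda_{2k}$. So $c_k$ does not depend on $k$, and (U) follows.

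**Proof of (d).** Put $u=u_1-u_2$. By (U),
$$u-A_1(M_1*u)=u(0)+1*(f_1-f_2).$$
On $J$ we have $u=0$ and the right side is constant. Since $A_1$ is injective, $M_1*u$ is constant on $J$.

For $\ell\in X^*$ put $g(r)=\int_0^{t_0}e^{-r(t_0-\tau)}\ell u(\tau)\,d\tau$. Then
$$\ell(M_1*u)(t)=\int e^{-r(t-t_0)}g(r)\,dq_1(r),\qquad t\in J.$$
The right side is analytic for $t>t_0$, hence constant there. Differentiating and using the uniqueness theorem for Laplace transforms gives $rg(r)\,dq_1(r)=0$. So $g$ vanishes on $\operatorname{supp}q_1\setminus\{0\}$.

The function $g$ is entire and bounded on the right half-plane. If $g\not\equiv0$, it has finitely many zeros in $[0,1]$, and its zeros $r>1$ satisfy the Blaschke condition $\sum1/r<\infty$. This contradicts (M). Hence $g\equiv0$ for every $\ell$, so $u=0$ and $f_1=f_2$. ∎

Theorem 1(b)(i) applies to all the injective elliptic operators considered in [1], since they have compact resolvent. For potentials, even cyclicity is unnecessary.

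**Corollary 9.** *Let $\Omega\subset\mathbb R^d$ be a bounded $C^2$ domain. Let $A_j=\Delta+a_j$ on $L^2(\Omega)$, with Dirichlet conditions and real $a_j\in L^\infty(\Omega)$. Suppose $f=\psi(t)\mathbf 1_B$ on $J$, where $\psi$ is any probe and $B\Subset\Omega$ is any ball. Then $M_1=M_2$ and $a_1=a_2$.*

*Proof.* By Theorem 1(b), $y=P_1(\lambda)\mathbf 1_B$ satisfies $A_1y=cA_2y$ for large $\lambda$. That is,
$$(1-c)A_1y=c(a_2-a_1)y .$$
If $c\ne1$, letting $\lambda\to\infty$ and using that $A_1$ is closed gives $\mathbf 1_B\in D(A_1)$, which is false. So $c=1$. By the strong maximum principle $y>0$ almost everywhere, so $a_1=a_2$. ∎

## 5. Proof of Theorem 2

**Lemma 10.** *Under the assumptions of Theorem 2, let $H$ be holomorphic on $\mathbb C\times\rho(A_1)$, with $H(s,\phi_1(s))=0$ for all large real $s$. Then $H\equiv0$.*

*Proof.* We may take $H$ scalar. The set $\sigma(A_1)$ is closed and discrete, and it omits $0$. Its preimage under $\phi_1$ is discrete in the right half-plane. By analytic continuation, $H(s,\phi_1(s))=0$ for small $s>0$. Also $\phi_1(0+)=0$.

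Suppose $H\not\equiv0$. Its domain is connected, so its germ at $(0,0)$ is nonzero. By Puiseux's theorem, the zeros $(s,\lambda)$ of $H$ near the origin with $s>0$ lie on finitely many curves $\lambda=h(s^{1/N})$, with $h$ holomorphic near $0$. One such $h$ satisfies $\phi_1(s)=h(s^{1/N})$ for uncountably many $s$, hence for all small $s>0$.

Consider the entire function $L(\tau)=\int e^{\alpha\tau}d\nu(\alpha)$. For real $\tau$ it equals $\hat M_1(e^{-\tau})$. Hence $L(\tau)h(e^{-\tau/N})=1$ when $\operatorname{Re}\tau$ is large, and so $L$ has period $2\pi iN$. From $L(2\pi iN)=L(0)$ we get
$$\int(1-\cos2\pi N\alpha)\,d\nu(\alpha)=0 .$$
So $\nu$ is concentrated on $\{1/N,2/N,\dots,1\}$, a contradiction. ∎

**Step 1: the transformed data.** We may assume $J=(a,b)$ and $T=b$. Extend $f_1,f_2$ beyond $T$ by the given exponential polynomial, and extend $u_j$ by (2.1). By (2.2), both $u_j$ are analytic on $(a,\infty)$, so they agree there.

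Choose a polynomial $d\ne0$ such that the functions $F_j(s)=d(s)(u_j(0)+\hat f_j(s))$ are entire. The function $E(s)=s\,d(s)(\hat u_1-\hat u_2)(s)$ is entire too, because $u_1-u_2$ has compact support. By (2.1), for large $s$,
$$P_1(\phi_1(s))F_1(s)-E(s)=P_2(\phi_2(s))F_2(s).\tag{5.1}$$

Since $\Pi_ku_1\not\equiv0$, we have $\Pi_kF_1\not\equiv0$ for $k=1,2,3$. Also $F_2\not\equiv0$. Otherwise Lemma 10 would give $P_1(\lambda)F_1(s)\equiv E(s)$, and comparing $\lambda=0$ with $\lambda\to\infty$ would give $F_1\equiv0$.

**Step 2: a Möbius transformation for each $s$.** On $\mathbb C\times\rho(A_1)$ define
$$v=A_2Q\big(P_1(\lambda)F_1(s)-E(s)\big),\qquad w=Q\big(P_1(\lambda)F_1(s)-E(s)-F_2(s)\big).$$
By (5.1), at the points $(s,\phi_1(s))$ with $s$ large we have
$$v=\phi_2(s)w,\qquad w=QA_2R_2(\phi_2(s))F_2(s).$$
Lemma 10 therefore gives $\ell(v)\ell'(w)-\ell'(v)\ell(w)\equiv0$ for all $\ell,\ell'\in X^*$.

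Call a large real $s$ *good* if $F_2(s)\ne0$ and $\Pi_kF_1(s)\ne0$ for $k=1,2,3$. All but countably many large $s$ are good.

For good $s$ we have $w(s,\phi_1(s))\ne0$, because $A_2$ is injective. So near $\lambda=\phi_1(s)$ we have $v(s,\cdot)=\Phi_sw(s,\cdot)$, with $\Phi_s$ holomorphic and $\Phi_s(\phi_1(s))=\phi_2(s)\in\rho(A_2)$. Apply Lemma 8 with $x=F_1(s)$, $e=E(s)$ and $e'=E(s)+F_2(s)$. It shows that $\Phi_s$ is a Möbius transformation $(a_1\lambda+a_2)/(a_3\lambda+a_4)$, and that
$$(a_3\lambda+a_4)\,v(s,\lambda)=(a_1\lambda+a_2)\,w(s,\lambda),\qquad\lambda\in\rho(A_1).\tag{5.2}$$

**Step 3: the kernel.** Let $\lambda_k\neq0$ be the eigenvalue belonging to $\Pi_k$. For good $s$, the function $P_1(\lambda)F_1(s)$ has a pole at $\lambda_k$. Let $z\ne0$ be its leading Laurent coefficient. By (5.2),
$$(a_3\lambda_k+a_4)A_2Qz=(a_1\lambda_k+a_2)Qz .$$
The two scalar factors cannot both vanish. Hence the first is nonzero, and $\Phi_s(\lambda_k)$ is an eigenvalue of $A_2$.

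A Möbius transformation is determined by its values at three points, and $\sigma(A_2)$ is countable. So only countably many maps $\Phi_s$ occur. One of them, $\Phi$, occurs for an uncountable set $\mathcal S$ of good $s$.

Then $\phi_2=\Phi\circ\phi_1$ on $\mathcal S$, hence on $(0,\infty)$. Both $\phi_j$ tend to $0$ at $0$ and to $\infty$ at $\infty$. Therefore $\Phi(\lambda)=\lambda/c$ with $c>0$, which means $M_2=cM_1$.

**Step 4: the history and the operator.** Let $s\in\mathcal S$. Setting $\lambda=0$ in (5.2) gives $A_2QE(s)=0$, so $E(s)=0$. By (4.1),
$$P_1(\lambda)F_1(s)=P_2(\lambda/c)F_2(s)\quad\text{for large }\lambda .$$
Letting $\lambda\to\infty$ gives $F_1(s)=F_2(s)$. By the identity theorem, these three equalities hold for all $s$. Thus $E\equiv0$ and $F_1\equiv F_2$, which is (H).

By Lemma 4, $A_1=cA_2$ on $Z(F_1(\mathbb C))$. This subspace contains $\hat u_1(s)$ for large $s$, by (2.1). By the Hahn–Banach theorem and uniqueness of Laplace transforms, it contains every $u_1(t)$. ∎

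## 6. Proof of Theorem 3

Let $t_*\ge t_1$ be the first point of the essential support of $f$ in $J$, and put $L=T-t_*>0$. Set $g(t)=f(t_*+t)$ for $0<t<L$ and $g=0$ afterwards. Put $w_j=S_j*g$.

As in [1, Lemma 7], the contribution of the history to $u_1-u_2$ is analytic on $J$ and vanishes on $(t_0,t_*)$. So it vanishes on $J$, and $w_1=w_2$ on $[0,L]$.

Write $m_j=\hat M_j$ and $z_j=\hat w_j-\hat g/s=m_jA_j\hat w_j$. In some right half-plane the functions $m_j,\hat w_j,z_j$ are bounded, and
$$z_1-z_2=\hat w_1-\hat w_2=O(e^{-L\operatorname{Re}s}).$$
The function $b_j(s,\sigma)=\langle A_j\hat w_j(s),\hat w_j(\bar\sigma)\rangle$ is holomorphic in both variables. By the symmetry of $A_j$,
$$m_j(s)b_j=\langle z_j(s),\hat w_j(\bar\sigma)\rangle,\qquad m_j(\sigma)b_j=\langle\hat w_j(s),z_j(\bar\sigma)\rangle .$$
Subtract the equations for $j=1$ and $j=2$, and eliminate $b_2$. For $|\sigma-s|\le1$ this gives
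$$\big(m_1(s)m_2(\sigma)-m_2(s)m_1(\sigma)\big)\,b_1(s,\sigma)=O(e^{-L\operatorname{Re}s}).$$
Cauchy's estimate for the $\sigma$-derivative at $\sigma=s$ yields
$$K(s)\,b_1(s,s)=O(e^{-L\operatorname{Re}s}),\qquad K=m_1m_2'-m_2m_1' .$$
The function $K$ is bounded and holomorphic on $1+\Sigma_{3\pi/4}$.

Suppose $K\not\equiv0$. Apply Lemma 5 with $G(s)=e^{Ls}b_1(s,s)$ and $\vartheta=0$. For large real $s$ we get
$$\|\hat w_1(s)\|^2\le C|b_1(s,s)|\le Ce^{-Ls/2}.$$
By the standard support theorem for Laplace transforms, $w_1=0$ on $[0,L/4]$. The equation for $w_1$ then gives $g=0$ there, contradicting the choice of $t_*$. So $K\equiv0$, that is, $M_2=cM_1$.

On $[0,L]$ we now have
$$A_1^{-1}(w_1-1*g)=M_1*w_1=(cA_2)^{-1}(w_1-1*g).$$
The values of $w_1-1*g$ on $[0,L)$ are the vectors in the statement. If they span a dense subspace, then $A_1=cA_2$.

Otherwise take $y\ne0$ orthogonal to all of them. The operator $B=A_1^{-1}-\langle\cdot,y\rangle y$ is bounded, self-adjoint, negative and injective. Put $A_2=B^{-1}\ne A_1$ and $M_2=M_1$. Then $w_1$ solves both equations on $[0,L]$, so the two systems with zero history have the same data. ∎

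## 7. Sharpness

**7.1. Cyclicity is necessary.** Let $f=\psi(t)x$ on $J$ with $Z=Z(\{x\})\ne X$, and take zero history. By (2.1), $u_1$ takes values in $Z$. Choose $\ell\ne0$ annihilating $Z$, and any $y\ne0$. Then $u_1$ also solves the equation with $M_2=M_1$ and $A_2=A_1+\ell(\cdot)y$. So (U) fails.

**7.2. Theorem 1(b) needs some assumption on the operators.** On $\ell^2(\mathbb N_0)$ let $A_1e_n=e_{n+1}$. Then $A_1$ is injective and $e_0$ is cyclic. Put
$$A_2=A_1+I-\langle\cdot,e_0\rangle e_0,\qquad M_1=1,\qquad M_2=e^{-t}.$$
The vector $y=P_1(s)e_0=\sum s^{-n}e_n$ satisfies $A_2y=(s+1)(y-e_0)$. Hence $S_1e_0=S_2e_0$. With zero history, no source $\psi(t)e_0$ distinguishes the two systems.

**7.3. Condition (M) is necessary.** Suppose (M) fails. By Müntz's theorem for intervals away from the origin [11], the functions $e^{rt}$ with $r\in\operatorname{supp}q_1$ do not span a dense subspace of $C[t_0/3,2t_0/3]$. Mollifying an annihilating measure gives $0\ne\chi\in C_c^\infty(0,t_0)$ with $\int e^{rt}\chi(t)\,dt=0$ for all these $r$. Thus $M_1*\chi=0$ on $J$.

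For $0\ne x\in D(A_1)$, the function $u=\chi x$ is then a nonzero solution whose state and source both vanish on $J$. Adding it to any solution violates (H), even when $M$ and $A$ are known.

**7.4. Both halves of the definition of a probe are needed.** Let $X=\mathbb C$ and $A_1=A_2=-1$. Let $\chi(t)=t^6\eta(t)$, where $\eta\ge0$ is smooth, equals $1$ near $0$, and vanishes for $t\ge t_0/2$. Integration by parts gives
$$\hat\chi(s)=720s^{-7}+O\big(|s|^{-8}\max(1,e^{-t_0\operatorname{Re}s/2})\big).$$
For a function $h$ chosen below and small $\varepsilon>0$, put
$$\hat M_1=s^{-1/2},\qquad\hat M_2=s^{-1/2}(1+\varepsilon h),\qquad\hat u=s^{1/2}\hat\chi/h,\qquad f_j=(u+M_j*u)'.$$
Then $f_2-f_1=\varepsilon\chi'$ vanishes on $J$. So the two systems have the same data, but (U) fails.

For $h=1$, the source on $J$ is $\Gamma(-3/2)^{-1}\int_0^{t_0/2}(t-\tau)^{-5/2}\chi(\tau)\,d\tau$. It is positive and *everywhere analytic*.

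Now take
$$h(s)=\cosh(\beta\pi/2)-\cos(\beta\log s),\qquad\beta=2\pi/\log2 .$$
Use the formula $s^{-\gamma}=\pi^{-1}\sin(\pi\gamma)\int_0^\infty r^{-\gamma}(s+r)^{-1}dr$ with $\gamma=\frac12$ and $\gamma=\frac12\pm i\beta$. It shows that $q_2$ has density
$$\pi^{-1}r^{-1/2}\big[1+\varepsilon\cosh(\beta\pi/2)-\varepsilon\cosh(\beta\pi)\cos(\beta\log r)\big].$$
This is positive for small $\varepsilon$, so $M_2$ is completely monotone. For $\operatorname{Re}s\ge1$ we have
$$|h(s)|\ge\cosh(\beta\pi/2)-\cosh(\beta\arg s)\ge C^{-1}|s|^{-1},$$
so $u$ is a well-defined $C^1$ function with $u(0)=0$.

We have $h(2s)=h(s)$. The zeros of $h$ in $\Sigma_\pi$ are the simple zeros $\pm i2^n$, $n\in\mathbb Z$. Let $\Lambda$ be the boundary of $\{|s|>3/2,\ |\arg s|<3\pi/4\}$. Then $1/h$ is bounded on $\Lambda$ and, uniformly in $n$, on the arcs $|s|=3\cdot2^n$, $|\arg s|\le3\pi/4$.

Move the inversion contour for $\hat f_1=(s^{3/2}+s)\hat\chi/h$ to $\Lambda$. For $t\in J$ this gives
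$$f(t)=\frac1{2\pi i}\int_\Lambda e^{st}\hat f_1(s)\,ds+2\operatorname{Re}\sum_{n\ge1}c_ne^{i2^nt},$$
where the residues satisfy $|c_n|\asymp2^{-9n/2}$ for large $n$. The integral is analytic on $J$.

By Hadamard's gap theorem, the unit circle is the natural boundary of $\sum c_nz^{2^n}$. By Schwarz reflection, the real part of this series is analytic on no arc. Hence $f$ is *nowhere analytic* on $J$.

**7.5. Theorem 2 fails for every excluded $\nu\neq0$.** Let $\nu$ be concentrated on $\{1/N,\dots,1\}$, where we may take $N\ge3$. Let $M_2=M_1$. Then $\hat M_1(s)=m(s^{-1/N})$ for a nonzero polynomial $m$. By symmetry under the $N$th roots of unity,
$$D(s,z):=\prod_{\zeta^N=1}\big(1-z\,m(\zeta s^{-1/N})\big)=\sum_{i=0}^Nd_i(1/s)\,z^i,$$
where the $d_i$ are polynomials and $d_N\ne0$.

Let $A_1$ be injective, with compact resolvent and at least $N$ distinct eigenvalues. Let $x$ be a sum of eigenvectors for $N$ of them, so that $x,A_1x,\dots,A_1^{N-1}x$ are linearly independent. Choose $\ell\in X^*$ with $\ell(A_1^ix)=0$ for $i\le N-2$ and $\ell(A_1^{N-1}x)=1$.

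For small $\varepsilon>0$, the operator $A_2=A_1+\varepsilon\ell(\cdot)x$ is injective and has compact resolvent. It satisfies
$$A_2^ix=A_1^ix\quad(i<N),\qquad A_2^Nx=A_1^Nx+\varepsilon x .$$

Take $0\ne\chi\in C_c^\infty(0,t_0)$ and an integer $n\ge\max_i\deg d_i$. Set $u_j(0)=0$ and $\hat f_j=s^n\hat\chi(s)D(s,A_j)x$. Each $f_j$ is a finite combination of derivatives of $\chi$, so it vanishes on $J$. Also $f_1\ne f_2$. However,
$$\hat u_j=s^{n-1}\hat\chi(s)\prod_{\zeta\ne1}\big(I-m(\zeta s^{-1/N})A_j\big)x$$
involves only the vectors $A_j^ix$ with $i<N$. So $u_1=u_2$, and this state has a nonzero component along each of the $N$ eigenvectors. All other hypotheses of Theorem 2 hold, but (H) fails.
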